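# Vertex-transitive CIS graphs: clique number four and valency at most eleven

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All graphs are finite and simple. A graph is **CIS** if every maximal clique meets every maximal stable set. It is **irreducible** if distinct vertices have distinct open neighbourhoods, and **twin-free** if they have distinct closed neighbourhoods. We write $\omega$ for the clique number, $\Gamma[\Delta]$ for the lexicographic product, $\vee$ for the join, and $G_t=L(K_{t,t})$ for the $t\times t$ rook's graph.

### Previous results

Dobson, Hujdurović, Milanič and Verret [3] proved that all maximal cliques of a vertex-transitive CIS graph have the same size. They classified these graphs for **clique number at most 3** and for **valency at most 7**. In valency 7 there is one infinite family, $Q_n$.

They also asked three questions. Alcón, Gutierrez and Milanič [1] answered the first. Hujdurović [6] answered the second with a vertex-transitive CIS graph having $\chi>\omega=5$. The third asks whether a regular CIS graph must be vertex-transitive if it and its complement are connected, irreducible and well-covered (all maximal stable sets have the same size).

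Other later work treats claw-free and diamond-free CIS graphs [1, 2], coloured circulants [4], and the complexity of recognition [8]. To my knowledge, neither classification in [3] has been extended, and the third question has remained open.

### New results

Let $H$ be a connected triangle-free graph with at least one edge. Give each vertex $x$ an alphabet of size $q_x\ge2$. The vertices of $Q(H,\mathbf q)$ are the pairs $(e,\sigma)$, where $e\in E(H)$ and $\sigma$ assigns a letter to each end of $e$. Two pairs are adjacent if they disagree at a common vertex of $H$.

Write $Q(H)$ when all $q_x=2$; then $Q(C_n)\cong Q_n$. Let $S_{p,q}$ be the complement of $Q(C_4,(p,q,p,q))$.

Call a graph **$t$-admissible** if it is irreducible and CIS and all its maximal cliques have size $t$. Every irreducible vertex-transitive CIS graph is $\omega$-admissible.

**Theorem A.** The connected regular 4-admissible graphs are exactly

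* $Q(H)$, where $H$ is connected and triangle-free and $\deg x+\deg y$ is constant over its edges $xy$;
* $S_{p,q}$ for $p,q\ge2$;
* $G_4$ and $\overline{G_4}$.

Such a graph $Q(H)$ is vertex-transitive if and only if $H$ is edge-transitive. The other graphs are all vertex-transitive.

A vertex-transitive CIS graph has the form $\Gamma[\overline{K_s}]$ with $\Gamma$ irreducible, vertex-transitive and CIS [3]. So Theorem A settles clique number 4 in every valency.

**Theorem B.** Let $\Gamma$ be connected, $k$-regular, twin-free and $\omega$-admissible, with $\omega\ge3$. Then $k\ge2\omega-2$. If $k=2\omega-2$, then $\Gamma\cong G_\omega$. If $k=2\omega-1$, then $\Gamma\cong Q(C_n)$ for some $n\ge4$.

**Theorem C.** A connected graph of valency at most 11 is vertex-transitive and CIS if and only if it is one of the following.

1. $K_n$ with $n\le12$; $K_n[\overline{K_s}]$ with $n,s\ge2$ and $(n-1)s\le11$; $K_n[\overline{K_s}][K_r]$ with $n,s,r\ge2$ and $r((n-1)s+1)\le12$; or $C_4[K_2][\overline{K_2}]$.
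2. $G_3$, $G_4$, $G_5$, $G_6$, $G_3[K_2]$, $G_3[\overline{K_2}]$, $\overline{G_4}$, $S_{2,2}$ or $S_{2,3}$.
3. $Q(H)$, where $H$ is connected, triangle-free and edge-transitive, and the ends of an edge have degrees $(2,2)$, $(2,3)$, $(2,4)$ or $(3,3)$. The valency is then $7$, $9$, $11$ or $11$, respectively.

**Corollary D.**

1. There are infinitely many connected vertex-transitive CIS graphs of valency $k$ if and only if $k\in\{7,9\}$ or $k\ge11$.
2. The third question of [3] has a negative answer. The least valency of a counterexample is 9.
3. Vertex-transitive CIS graphs of clique number 4 have unbounded chromatic number.

No computer calculations are used.

## 2. Preliminaries

A **block** is a maximal clique. The **link** $\operatorname{lk}K$ of a clique $K$ is the graph induced on the common neighbours of its vertices. A set $T$ **dominates** $K$ if every vertex of $K$ has a neighbour in $T$. Two sets are **complete** to each other if all edges between them are present.

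Cliques $K,K'$ are **equivalent**, written $K\equiv K'$, if $J\cup K$ and $J\cup K'$ are blocks for some $J$ disjoint from both. We then say that both **complete** $J$.

Parts (a) and (c) below are known; compare [3, 6].

**Lemma 1.** Let $\Gamma$ be $t$-admissible.

(a) No stable set dominates a block.

(b) Equivalent cliques are dominated by the same stable sets. In particular, they have the same link.

(c) A vertex outside a block has at least two non-neighbours in it.

(d) The link of a clique $K$ with $|K|<t$ is $(t-|K|)$-admissible. If $|K|=t-2$, the link is a disjoint union of pairwise equivalent edges.

*Proof.* (a) A maximal stable set containing the given set would miss the block.

(b) Suppose a stable set $T$ dominates $K$, and $x\in K'$ has no neighbour in $T$. Then $T\cup\{x\}$ is stable and dominates $J\cup K$, contrary to (a).

(c) If $y$ is the only non-neighbour of $x$ in the block, then $\{x\}\equiv\{y\}$, so $N(x)=N(y)$.

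(d) The blocks of $\operatorname{lk}K$ are the sets $C\setminus K$ for blocks $C\supset K$. A maximal stable set of the link missing $C\setminus K$ would dominate $C$. Irreducibility and the last assertion follow from (c). ∎

Chiarelli et al. [2, Theorem 1] proved that a connected CIS graph in which distinct blocks share at most one vertex is complete bipartite, or is some $G_t$, or has in each block a vertex lying in no other block. This gives:

**Lemma 2.** Let $\Gamma$ be connected and $t$-admissible, $t\ge3$, and suppose distinct blocks share at most one vertex (this is automatic for $t=3$). If some block has each of its vertices in another block, then $\Gamma\cong G_t$. In particular, if $\Gamma$ is regular, it is $K_t$ or $G_t$.

**Lemma 3.** The graph $Q=Q(H,\mathbf q)$ is connected, irreducible and CIS, and its maximal stable sets have size $|E(H)|$. If $H$ has minimum degree at least 2, then $Q$ is twin-free and $\overline Q$ is connected. The graph $Q(H)$ is 4-admissible, and its vertex $(xy,\sigma)$ has degree $2(\deg x+\deg y)-1$.

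*Proof.* A stable set consists of compatible assignments. So the maximal stable sets are the sets $S_f=\{(e,f|_e):e\in E(H)\}$, where $f$ assigns letters to all vertices of $H$.

The edges of $H$ underlying a clique meet pairwise. As $H$ is triangle-free, they have a common vertex $x$. Two members of the clique that agree at $x$ must lie over the same edge. Thus the clique is contained in a set of the following form: for each letter $i$ of $x$, choose an edge $xy_i$, and take all assignments on $xy_i$ giving $x$ the letter $i$. Such a set is a clique meeting every $S_f$, so it is maximal. Hence $Q$ is CIS, and all blocks of $Q(H)$ have size 4. Connectedness and the degree formula are immediate.

Suppose $(e,\sigma)$ and $(e',\sigma')$ are distinct and non-adjacent. Then $e\ne e'$. Changing $\sigma$ at a vertex of $e\setminus e'$ gives a neighbour of the first only. So $Q$ is irreducible.

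Now let $H$ have minimum degree at least 2, and take adjacent vertices $(e,\sigma),(e',\sigma')$. If $e=e'$, they disagree at some $x$, and a suitable assignment on another edge at $x$ is adjacent to just one of them. If $e=xy$ and $e'=xz$ are distinct, take an edge $yw$ with $w\ne x$. It is disjoint from $e'$, so a suitable assignment on it is adjacent to the first only. Thus $Q$ is twin-free.

Finally, $S_f$ and $S_{f'}$ intersect when $f,f'$ differ at just one vertex. Hence $\overline Q$ is connected. ∎

## 3. Proof of Theorem A

Call an edge **red** if it lies in at least two blocks.

### The listed graphs

The graph $G_4$ is CIS [3], and so is its complement. Together with Lemma 3, this shows that the listed graphs are connected and 4-admissible. They are regular, and $S_{p,q}$ has valency $pq+p+q$.

Permuting an alphabet gives an automorphism of $Q(H,\mathbf q)$. So does every automorphism of $H$ preserving alphabet sizes. Thus $S_{p,q}$ is vertex-transitive, and so is $Q(H)$ for edge-transitive $H$.

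Conversely, suppose $Q(H)$ is vertex-transitive. If $H$ has a leaf, then the constant degree sum forces $H$ to be a star, which is edge-transitive. Otherwise, the description of the blocks shows that the components of the red subgraph are the four-element fibres over the edges of $H$. Hence the line graph of $H$ is vertex-transitive. Its blocks are exactly the stars at the vertices of $H$, so its automorphisms come from automorphisms of $H$. Thus $H$ is edge-transitive.

### Notation for the classification

Let $\Gamma$ be connected, $k$-regular and 4-admissible. By Lemma 2, if no edge is red then $\Gamma$ is $K_4=Q(K_2)$ or $G_4$. Assume that some edge is red.

For a block $C=\{a,b,c,d\}$, let $X_a$ and $X_{ab}$ be the sets of vertices outside $C$ whose neighbourhood in $C$ is exactly $\{a\}$ and $\{a,b\}$, respectively. Define the other such sets similarly. No outside vertex has three neighbours in $C$. By Lemma 1:

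* $X_{ab}$ is a disjoint union of edges equivalent to $cd$;
* $X_{ab}\neq\emptyset$ exactly when $ab$ is red;
* $X_{ab}$ is complete to $X_{cd}$.

A **tangent at $d$** is a triangle $Z$, disjoint from $C$, such that $Z\cup\{d\}$ is a block. Every vertex of $X_d$ lies in a tangent at $d$.

### Step 1. If a block has three red edges at a vertex $a$, then $\Gamma\cong\overline{G_4}$.

By Lemma 2, $\operatorname{lk}a$ has a component $R\cong G_3$, so $k\ge9$. Call the six triangles of $R$ *lines* and its six stable triples *diagonals*. The diagonals fall into two classes of three. Two diagonals are disjoint if they are in the same class, and otherwise meet in one vertex. The lines are pairwise equivalent, so a stable set dominating one line dominates all of $R$.

Let $Z$ be the set of vertices outside $R\cup\{a\}$ with a neighbour in $R$. None is adjacent to $a$. For $z\in Z$, let $F(z)\subsetneq R$ be its set of non-neighbours in $R$. This set meets every line.

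If $r\in F(z)$, then $F(z)$ contains another vertex $r'$ not adjacent to $r$. Otherwise $\{z,r\}$ would dominate a line but not $r$. For any such pair $r,r'$, the same argument with $\{z,r,r'\}$ shows that $F(z)$ contains the whole diagonal through $r,r'$. Consequently $F(z)$ cannot contain two disjoint diagonals, since it would then equal $R$. So $F(z)$ is either a diagonal or the union $F_r$ of the two diagonals through some $r$.

Put $Z_r=\{z\in Z:F(z)\subseteq F_r\}$. These sets cover $Z$. For a line $\{r,r',r''\}$ we have $\operatorname{lk}(r'r'')=\{a,r\}\cup Z_r$. Hence $Z_r$ is a disjoint union of edges equivalent to $ar$. Since $k>5$, every $r\in R$ has a neighbour in $Z$, and hence a neighbour $r'\in R$ with $Z_{r'}\ne\emptyset$.

Take $z\in Z_r$ and such an $r'$. As $z\not\sim a$, there is a vertex $z'\in Z_{r'}$ not adjacent to $z$. The pair $\{z,z'\}$ dominates the line through $r,r'$, so $F(z)\cap F(z')=\emptyset$. Every $F_s$ meets every diagonal. Therefore $F(z)$ is a diagonal for all $z\in Z$.

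Two vertices $z,z'\in Z_r$ are adjacent exactly when $F(z)\ne F(z')$. Indeed, a non-adjacent pair with different diagonals would dominate $R-r$ but not $r$. For an adjacent pair with the same diagonal, a vertex of $F_r\setminus F(z)$ would be complete to $zz'$ but not to $ar$.

Thus a nonempty $Z_r$ has exactly two vertices, one for each diagonal through $r$. It follows that each diagonal is $F(z)$ for exactly one $z$, and that $z\sim z'$ when their diagonals meet. The vertices of $R$ have degree 9, so $k=9$. The edges found already give every vertex of $\{a\}\cup R\cup Z$ degree 9, so they determine $\Gamma$ uniquely. Since $\overline{G_4}$ satisfies the hypothesis, $\Gamma\cong\overline{G_4}$.

**From now on, no block has three red edges at a vertex.**

### Step 2. Blocks with two incident red edges.

Let $ab$ and $ac$ be red in $C=\{a,b,c,d\}$. Then $ad$ is not red. Take edges $e$ of $X_{ab}$ and $f$ of $X_{ac}$. By Lemma 1(c), the edges between $e$ and $f$ form a matching.

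**(2a)** *Each $z\in X_d$ has exactly one non-neighbour in $e$ and exactly one in $f$, and these two vertices are adjacent.*

The vertex $z$ is complete to neither $e\equiv cd$ nor $f\equiv bd$. Any non-neighbours $x\in e$, $y\in f$ are adjacent, since otherwise $\{x,y,z\}$ is stable and dominates $C$. The matching property gives uniqueness.

**(2b)** *Every tangent at $d$ has one vertex in each of $X_d$, $X_{bd}$ and $X_{cd}$.*

Let $\{z_1,z_2,z_3\}$ be a tangent. By Lemma 1(c), it has at most one vertex in each of $X_{bd}$ and $X_{cd}$. Suppose $z_1,z_2\in X_d$. By (2a), they have the same neighbour in $e$ if and only if they have the same neighbour in $f$.

Suppose both are adjacent to $x\in e$ and $y\in f$. By Lemma 1(c), $z_3$ is adjacent to neither $x$ nor $y$. So $z_3\notin X_{cd}\cup X_{bd}$, whence $z_3\in X_d$ and $x\sim y$. Now $xy\equiv dz_3$, as both complete $z_1z_2$. But $a$ is complete to $xy$ and not to $dz_3$, a contradiction.

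So any two members of the tangent lying in $X_d$ have different neighbours in $e$ and in $f$. In particular $z_3\notin X_d$. By symmetry, say $z_3\in X_{cd}$, so that $z_3$ is complete to $e$. Then $z_3d$, $z_3z_1$ and $z_3z_2$ are all red, a contradiction.

**(2c)** *The edges $bd$ and $cd$ are red.*

If $X_d\ne\emptyset$, use (2b). Otherwise $\deg d=3+|X_{bd}|+|X_{cd}|$, while $\deg b>3+|X_{bd}|$ and $\deg c>3+|X_{cd}|$. Regularity gives the claim.

Thus the red edges of $C$ form a 4-cycle. Call such a block a **square**.

In a square, an edge between $X_{ab}$ and $X_{ac}$ lies in a tangent at $a$, and so forces $X_a\ne\emptyset$ by (2b). By (2a) and symmetry, $X_a=\emptyset$ if and only if $X_d=\emptyset$, and likewise for $b,c$. Regularity gives $|X_a|+|X_d|=|X_b|+|X_c|$. So these four sets are all empty or all nonempty.

### Step 3. If they are nonempty for some square, then $\Gamma\cong S_{p,q}$.

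Label the square $v_i$ $(i\in\mathbb Z_4)$ along its red cycle. Put $X_i=X_{v_i}$ and $Y_i=X_{v_iv_{i+1}}$, and let $Y_i$ have $m_i\ge1$ edges. Recall that $Y_i$ is complete to $Y_{i+2}$.

If $yy'$ is an edge of $Y_i$, then $y$ cannot have neighbours in both $Y_{i-1}$ and $Y_{i+1}$. Otherwise $yv_i$, $yv_{i+1}$ and $yy'$ would all be red. By (2a), each edge of $Y_i$ is joined to each edge of $Y_{i\pm1}$. We can therefore label the edges of $Y_i$ as $y^-_{i,\beta}y^+_{i,\beta}$ $(1\le\beta\le m_i)$, splitting $Y_i$ into $Y_i^-\cup Y_i^+$, so that the edges between $Y_{i-1}$ and $Y_i$ are exactly all pairs from $Y^+_{i-1}\times Y^-_i$. By (2a) again,

$$X_{i+2}\text{ is complete to }Y^-_{i-1}\cup Y^+_i.\tag{1}$$

Let $x_i(\alpha,\beta)$ be the vertex completing the triangle $\{v_i,y^+_{i-1,\alpha},y^-_{i,\beta}\}$. By (2b), it lies in $X_i$, and every vertex of $X_i$ arises this way. Each arises only once: the other two edges at $v_i$ in this block are red, so $v_ix_i(\alpha,\beta)$ is not. Hence
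$$k=3+2m_{i-1}+2m_i+m_{i-1}m_i\quad\text{for all }i.$$
It follows that $m_{i+2}=m_i$. With $p=m_0+1$ and $q=m_1+1$, we have $k=pq+p+q$. Also
$$\{y^+_{i-1,\alpha},\,x_i(\alpha,\beta)\}\equiv\{v_{i+1},\,y^+_{i,\beta}\},\tag{2}$$
since both sides complete $v_iy^-_{i,\beta}$.

For $\alpha,\beta\ge1$, rename the vertices as follows:
$$[i;0,0]=v_{i+2},\quad[i;\alpha,0]=y^-_{i-1,\alpha},\quad[i;0,\beta]=y^+_{i,\beta},\quad[i;\alpha,\beta]=x_i(\alpha,\beta).$$

Every $[i;\cdot,\cdot]$ is adjacent to every $[i+2;\cdot,\cdot]$. In view of (1), only pairs from $X_i\times X_{i+2}$ need checking. For $z\in X_{i+2}$, the stable set $\{z,v_{i+3}\}$ dominates the right side of (2). Since $v_{i+3}\not\sim x_i(\alpha,\beta)$, we get $z\sim x_i(\alpha,\beta)$.

Also $[i;\alpha,\beta]\sim[i+1;\beta,\gamma]$ for all $\alpha,\beta,\gamma$. If one of $\alpha,\beta,\gamma$ is zero, this follows from the definitions and the completeness of $Y_{i-1}$ to $Y_{i+1}$. Otherwise $x_{i+1}(\beta,\gamma)$ is complete to the right side of (2), hence to the left side.

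We have found a subgraph $S_{p,q}$ of the same valency as $\Gamma$. So $\Gamma\cong S_{p,q}$.

**From now on, the sets $X_v$ are empty for every square.** For a square as in Step 2, we then have $N(a)=\operatorname{lk}(ab)\cup\operatorname{lk}(ac)$, with no edges between $X_{ab}$ and $X_{ac}$. Therefore:

**(S)** *If $a$ lies in a square, the only red edges at $a$ are the two in that square, and every block through $a$ contains one of them. Distinct squares are disjoint. If a square exists, then $k$ is odd.*

Call a vertex **plain** if it lies in no square.

### Step 4. If $C=\{a,b,c,d\}$ is a block, $ab$ is red and $c$ is plain, then $N[c]=N[d]$.

Since $C$ is not a square, none of $ac,ad,bc,bd$ is red. By (S), $d$ is plain too. Regularity gives $|X_c|=|X_d|$. Suppose these sets are nonempty.

A tangent at a plain vertex $v\in C$ lies in $X_v$. Indeed, if one of its vertices $z$ were adjacent to $u\in C-v$, then a block containing $u,v,z$ would have red edges $vu,vz$ and would be a square.

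Take tangents $Y$ at $c$ and $Z$ at $d$, and an edge $x_1x_2$ of $X_{ab}$. Each vertex of $Y$ has a non-neighbour in $Z$, and conversely. Every such non-adjacent pair dominates $cd$, hence $x_1x_2$. No vertex of $Y\cup Z$ is complete to $x_1x_2$, so each is adjacent to exactly one $x_i$.

Partition $Y=Y_1\cup Y_2$ and $Z=Z_1\cup Z_2$ accordingly. Each $\{x_i\}\cup Y_i\cup Z_i$ is a clique. Their sizes sum to 8, so both are blocks. Since $|Y_i|,|Z_i|\le2$, we may assume $Y_2=\{y\}$ and $Z_1=\{z\}$. Then
$$y\not\sim z,\qquad cy\equiv x_1z,\qquad dz\equiv x_2y.$$

The vertex $y$ is the unique vertex completing the triangle $\{x_2\}\cup Z_2$, so it does not depend on the choice of $Y$. Thus every tangent at $c$ contains $y$, and $X_c=\{y\}\cup\operatorname{lk}(cy)$ has odd size. Therefore $k=3+|X_{cd}|+|X_c|$ is even, and by (S) there are no squares. By parity, $X_a$ and $X_b$ are nonempty.

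Choose $w'\in X_b$ and a non-neighbour $w$ of $w'$ in a tangent at $a$; then $w\in X_a$. Let $u\in\{w,w'\}$. If $u\sim y$, then $\{u,d\}$ dominates $cy$, so $u\sim x_1$. If $u\sim z$, then $\{u,c\}$ dominates $dz$, so $u\sim x_2$. In either case $\{a,b,x_1,x_2\}$ has two incident red edges and is a square, which is impossible. Hence $\{w,w',y,z\}$ is stable. It dominates $C$, a contradiction.

### Step 5. Conclusion.

Suppose first that there are no squares. Take a red edge $ab$, an edge $cd$ of $P=\operatorname{lk}(ab)$, and put $P'=\operatorname{lk}(cd)$. Each of $P,P'$ is the link of every edge of the other. By Step 4, vertices of $P$ have all their neighbours in $P\cup P'$. So $1+|P'|=k>3$, and $cd$ is red. Applying Step 4 to $P'$ as well gives $\Gamma=P\vee P'\cong mK_2\vee mK_2=Q(K_{1,m})$.

Now suppose there is a square, labelled as in Step 2, and let $xx'$ be an edge of $X_{ab}$. If $x$ were plain, Step 4 would give
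$$k=1+|\operatorname{lk}(xx')|=1+|\operatorname{lk}(cd)|<\deg c.$$
So $x$ lies in a square. By connectedness, the squares partition $V(\Gamma)$.

Call $\{\operatorname{lk}e,\operatorname{lk}f\}$ a *variable* whenever $e,f$ are opposite red edges of a square, and call its two members *sides*. Each side is the link of every edge of the other side. Every edge in a side is red, and together with the opposite edge of its square it defines the same variable. Thus each square meets exactly two variables, and its four vertices realize the four choices of sides.

Since $N(a)=\operatorname{lk}(ab)\cup\operatorname{lk}(ac)$, two vertices are adjacent exactly when they lie on opposite sides of a variable. Hence $\Gamma=Q(H)$, where $H$ is the connected loopless multigraph whose vertices are the variables and whose edges are the squares.

Parallel edges of $H$ would contradict irreducibility. A triangle of $H$ would give a triangle of $\Gamma$ meeting three squares, whereas by (S) a block meets at most two. Finally, regularity makes $\deg x+\deg y$ constant over the edges of $H$. ∎

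## 4. Proof of Theorem B

A **chain** is a graph whose vertex set is a disjoint union $X\cup B\cup\{d\}\cup B'\cup X'$, with $B,B'\ne\emptyset$, and whose blocks are exactly
$$X\cup B,\qquad B\cup\{d\}\cup B',\qquad B'\cup X',$$
all of the same size $t$. It has $2t+1$ vertices.

**Lemma 4.** Let $L$ be $t$-admissible with no universal vertex. Then $|L|\ge2t$. If $|L|\le2t+1$ and $L$ is not a join, then $L$ is a chain or $2K_t$ with $t\ge2$.

*Proof.* The inequality is Hajnal's [5], and we analyse the slack in his argument. For a nonempty family $\mathcal F$ of blocks with union $U$ and intersection $I$, put $\phi(\mathcal F)=|U|+|I|-2t$. Adding a block $D$ increases $\phi$ by
$$|D\setminus U|-|I\setminus D|=t-|(D\cap U)\cup I|.\tag{3}$$
This is nonnegative because $(D\cap U)\cup I$ is a clique. For one block $\phi=0$, and for all blocks $\phi=|L|-2t$. So $|L|\ge2t$.

Now assume $|L|\le2t+1$, so that always $0\le\phi\le1$, and assume $L$ is not a join. Choose distinct blocks $J\cup K$ and $J\cup K'$ whose intersection $J$ is as large as possible. Then $|K|=|K'|\ge2$. By maximality of $|J|$, there are no edges between $K$ and $K'$.

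Let $\Lambda=\operatorname{lk}K=\operatorname{lk}K'$, and let $\mathcal F$ consist of the blocks containing $K$ or $K'$. Then $U=K\cup K'\cup\Lambda$, and $I$ is the set of universal vertices of $\Lambda$. Put $R=V(L)\setminus U$. If $R=\emptyset$, then $\Lambda=\emptyset$ because $L$ is not a join, and $L=2K_t$.

Otherwise let $D$ be any block meeting $R$. It misses one of $K,K'$, say $K'$, and it does not contain $K$. Extend $D\cap\Lambda$ to a maximal clique $J_D$ of $\Lambda$. The increase (3) equals
$$|K\setminus D|+|J_D\setminus(D\cup I)|.$$
So $K\setminus D$ is a single vertex $d$, and $J_D\subseteq D\cup I$. Consequently
$$D\cap R\equiv\{d\}\cup(I\setminus D).\tag{4}$$
By (4), $\Lambda\setminus I$ is complete to $D\cap R$. As $D$ was arbitrary, $\Lambda\setminus I$ is complete to the rest of $L$. Hence $\Lambda=I$.

We claim that $I'=D\cap I$ is empty. Otherwise some block $D'$ does not contain $I'$, since $L$ has no universal vertex. Put $U'=U\cup D$. Since $\phi(\mathcal F\cup\{D\})=1$, adding $D'$ causes no increase. By (3), $(D'\cap U')\cup I'$ is a block, so $D'\setminus U'\equiv I'\setminus D'$, and these sets are nonempty. As $K$ is complete to the second, it is complete to the first. This contradicts $\operatorname{lk}K\subseteq U'$.

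By (4), $|D\cap R|=|I|+1$, and Lemma 1(c) gives $I\ne\emptyset$. Now $|U\cup D|=2t+1$, so $R\subseteq D$. Thus every block meeting $R$ has the form $R\cup(K-d')$ or $R\cup(K'-d')$.

A block of the first form other than $D$ would violate Lemma 1(c). A block of the second form would give $K-d\equiv K'-d'$, making $d$ adjacent to a vertex of $K'$. So the blocks of $L$ are $K'\cup I$, $I\cup K$ and $(K-d)\cup R$, and $L$ is a chain. ∎

*Proof of Theorem B.* Put $t=\omega-1$. Since $\Gamma$ is regular and twin-free, no vertex link has a universal vertex. Lemma 4 gives $k\ge2t$. Assume $k\le2t+1$.

Write each vertex link as a join of **factors** that are not themselves joins. Each factor is the link of a clique, so it is admissible, and it has no universal vertex. By Lemma 4, every factor is a chain or $2K_r$ with $r\ge2$, and at most one factor of a link is a chain.

*Every vertex link has just one factor.* For an edge $uw$, define
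$$\nu(uw)=k-1-|\operatorname{lk}(uw)|-\#\{\text{universal vertices of }\operatorname{lk}(uw)\}.$$
Let $F$ be the factor of $\operatorname{lk}u$ containing $w$. Then $\nu(uw)$ is the number of non-neighbours of $w$ in $F-w$, minus the number of universal vertices in its link in $F$. These two numbers are:

* $r$ and $r-1$ if $F=2K_r$;
* $|B|+1$ and $|B|-1$ if $F$ is a chain and $w\in B$, and similarly for $B'$;
* $|B|+|B'|+2$ and $|B|+|B'|$ for the other vertices of a chain.

So $\nu(uw)=1$ exactly when $F$ is not a chain.

Suppose some vertex link is $2K_r\vee M$ with $M\ne\emptyset$. Let $W$ be the set of vertices $w$ with $\operatorname{lk}w=F_w\vee M$, where $F_w\cong2K_r$ and $M$ is this same vertex set.

If $w\in W$ and $u\in F_w$, then $\nu(uw)=1$. So $w$ lies in a factor $2K_{r'}$ of $\operatorname{lk}u$, and $r'=k-1-|\operatorname{lk}(uw)|=r$. The other factors of $\operatorname{lk}u$ consist of the non-universal vertices of $\operatorname{lk}(uw)$, which form $M$. Hence $u\in W$.

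Thus every vertex link in the subgraph induced on $W$ is $2K_r$. This subgraph has no simplicial vertex. It is not a join either: a join with all vertex links disconnected is complete bipartite, whereas $r\ge2$. For $m\in M$, the set $W$ therefore lies in a single factor of $\operatorname{lk}m$. But chains and the graphs $2K_{r'}$ are interval graphs, so all their nonempty induced subgraphs have simplicial vertices. This contradiction proves the claim.

If $k=2t$, every vertex link is $2K_t$, and Lemma 2 gives $\Gamma\cong G_\omega$.

If $k=2t+1$, every vertex link is a chain, so every vertex lies in exactly three blocks. Use the chain notation for $\operatorname{lk}v$, and put $C=\{v,d\}\cup B\cup B'$. Then $X\equiv B'\cup\{d\}$ and $X'\equiv B\cup\{d\}$.

Take $b'\in B'$ and $z\in N(d)\setminus N[b']$. Then $z\notin N[v]$, and $z$ has a non-neighbour $x\in X$. If it also had a non-neighbour $x'\in X'$, the stable set $\{x,x',z\}$ would dominate $C$. So $z$ is complete to $X'$, hence to $B$.

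Now $B$ lies in three distinct blocks: $C$, $\{v\}\cup X\cup B$, and a block containing $z$. Two vertices of $B$ would therefore have the same closed neighbourhood. So $|B|=1$, and likewise $|B'|=1$. Thus $\omega=4$ and $k=7$. By Theorem A, $\Gamma=Q(H)$ with $H$ a cycle or $K_{1,3}$, and $Q(K_{1,3})$ is not twin-free. ∎

## 5. Proof of Theorem C

Theorems A and B leave one case.

**Proposition 5.** There is no twin-free vertex-transitive 5-admissible graph of valency $k\in\{10,11\}$.

*Proof.* Suppose $\Gamma$ is one, of order $n$. Its vertex link $L$ is 4-admissible, has $k$ vertices, and has no universal vertex. Let $s$ be the number of blocks of $L$. Let $\tau$ be the number of edges of $L$ lying in exactly two blocks of $L$.

**Small configurations.** Consider a $t$-admissible graph in which distinct blocks share at most one vertex. A shortest cycle in its vertex–block incidence graph uses at least four blocks, since every triangle lies in a block. Non-consecutive blocks on this cycle are disjoint. So these blocks cover at least $4(t-1)$ vertices. This has two consequences.

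(i) *If distinct blocks of $L$ share at most one vertex, then its incidence graph is a forest, and so $s\le3$.*

(ii) *The 3-admissible graphs of order at most 8 are among the following.*

| Order | 3 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| Graphs | $K_3$ | $F_2$ | $2K_3$ | $F_3$, $T$ | $K_3\sqcup F_2$, $O$ |

Here $F_j$ consists of $j$ triangles through one vertex. The graph $T$ is a path of three triangles, and $O$ is a ring of four, with consecutive triangles sharing one vertex. No further triangle fits on the vertices of $O$: its edges would have to join vertices at distance 3 in $O$, and there are only two such pairs.

**Claim 1: $3\mid\tau$.** Let $N$ count the pairs $(C,\Delta)$ in $\Gamma$, where $\Delta$ is a triangle lying in exactly two blocks and $C$ is one of them. Each vertex lies in $\Delta$ for $3N/n$ pairs and in $C\setminus\Delta$ for $2N/n$ pairs. So $N/n$ is an integer, and $2\tau=3N/n$.

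**Claim 2: $s\ge5$.** Suppose $s\le4$. Let $C$ be a block of $\Gamma$ whose orbit under $\operatorname{Aut}\Gamma$ has size $m$. If its stabilizer has an orbit of size $j<5$ on $C$, then both $jm/n$ and $5m/n$ are integers. This gives $n\mid m$ and $s\ge5m/n\ge5$. So the stabilizer of every block is transitive on it, and some element induces a 5-cycle.

Suppose $C$ shares a triangle with another block. Using the 5-cycle, label $C=\{v_0,\dots,v_4\}$ so that each $v_iv_{i+1}$ can be replaced by an outside edge to give a block. Then $v_0$ lies in $C$ and in the three blocks obtained by replacing one of $v_1v_2$, $v_2v_3$, $v_3v_4$. By Lemma 1(b), replacing both $v_1v_2$ and $v_3v_4$ gives a fifth block through $v_0$, a contradiction.

Hence (i) applies. As $4\nmid k$, two blocks of $L$ meet. Since the incidence graph is a forest, some block of $L$ has exactly one vertex lying in other blocks. The red edges of the corresponding block of $\Gamma$ then form a 1-regular graph on five vertices, which is impossible. This proves Claim 2.

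Let $\lambda$ be the maximum degree of $L$. In the two cases below, links and blocks are taken in $L$ unless stated otherwise.

**Case $\lambda\le6$.** Let $ab$ be a red edge of $L$. By (ii), $\operatorname{lk}a\cong F_2$, with centre $b$. So red edges of $L$ are pairwise disjoint, have link $2K_2$, and have ends of degree 5. By (i) and Claim 2 there is a red edge, and by Claim 1 there are at least three.

Suppose a vertex $c\in\operatorname{lk}(ab)$ lies on a red edge $cd$. Every block through $c$ contains $d$, so $d\in\operatorname{lk}(ab)$. Then $\operatorname{lk}(ab)\cup\operatorname{lk}(cd)$ induces $2K_2\vee2K_2$. All its vertices lie on red edges and so have degree 5 in $L$. It is therefore a component, leaving two or three other vertices, which is impossible.

So the links of red edges avoid all red edges. The links of three red edges are then induced copies of $2K_2$ within a set of at most five vertices. Two of them share at least three vertices, hence an edge. That edge is red, a contradiction.

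**Case $\lambda\ge7$.** Let $v$ have degree $\lambda$. Put $\Lambda=\operatorname{lk}v$ and $U=V(L)\setminus N[v]$. Every block missing $v$ has at least two vertices in $U$. Since $1\le|U|\le3$, the set $U$ induces a triangle, a path on three vertices, or an edge.

If a block meets $U$ in exactly $\{y,y'\}$, its other two vertices lie in a triangle of $\Lambda$ with third vertex $g$, and
$$yy'\equiv vg,\qquad\operatorname{lk}(yy')=N_\Lambda(g).\tag{5}$$
Neither $y$ nor $y'$ is adjacent to $g$, by Lemma 1(d).

*Suppose $U$ is a triangle.* Then $\lambda=7$, so $\Lambda$ has three triangles. By (5), every block missing $v$ contains all of $U$. Hence $s=4$, contrary to Claim 2.

*Suppose $U$ is a path $y_1y_0y_2$.* Again $\lambda=7$. Let $y_0y_i\equiv vg_i$ as in (5). We have $g_1\ne g_2$, since the link of an edge contains no path on three vertices. Also $g_1\not\sim g_2$, since $y_0$ is complete to $N_\Lambda(g_2)$ and $y_0\not\sim g_1$.

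A common neighbour of $g_1,g_2$ in $\Lambda$ would have at least four neighbours in $\Lambda$ and be complete to $U\cup\{v\}$. Its degree would exceed $\lambda$. So, by (ii), $g_1$ and $g_2$ are at distance 3 in $\Lambda$, along a path $g_1bcg_2$. The triangle $y_0bc$ lies in a block, which contains some $y_i$. By (5), $g_i$ is adjacent to both $b$ and $c$, a contradiction.

*Suppose $U$ is an edge $yy'$.* Take $g$ as in (5), and let it lie in $j$ triangles of $\Lambda$. The blocks of $L$ are the sets $\Delta\cup\{v\}$ for all triangles $\Delta$ of $\Lambda$, and the sets $(\Delta-g)\cup U$ for the $j$ triangles through $g$.

Let $h$ vertices of $\Lambda$ lie in exactly two triangles. Then $\tau=h+j$ if $j\ne2$, and $\tau=h+3$ if $j=2$. The possibilities with $s\ge5$ are:

| $\Lambda$ | $F_3$ | $T$ | $K_3\sqcup F_2$ | $O$ | $O$ |
|---|---|---|---|---|---|
| $j$ | 3 | 2 | 2 | 1 | 2 |
| $\tau$ | 3 | 5 | 4 | 5 | 7 |

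By Claim 1, only the first can occur, so $L\cong2K_2\vee3K_2$. Every block of this graph has exactly two red edges. Hence, in a block $C$ of $\Gamma$, every vertex lies in exactly two of the triangles that $C$ shares with other blocks. There are then $10/3$ such triangles, a contradiction. ∎

*Proof of Theorem C.* First let $\Gamma\ne K_1$ be a connected vertex-transitive CIS graph of valency $k\le11$ that is irreducible and twin-free. It is $\omega$-admissible, and $\omega\ge3$ by Lemma 1(c).

* If $\omega=3$, then $\Gamma\cong G_3$ by Lemma 2.
* If $\omega=4$, Theorem A gives $G_4$, $\overline{G_4}$, $S_{2,2}$, $S_{2,3}$ or a graph in item 3. Stars $H$ are excluded because $Q(H)$ is then not twin-free.
* If $\omega\ge5$, Proposition 5 gives $k\le2\omega-1$. By Theorem B, $\Gamma$ is $G_5$ or $G_6$.

In a vertex-transitive graph, the classes of vertices with equal open neighbourhoods have a common size, and the same holds for closed neighbourhoods. So a connected vertex-transitive graph arises from an irreducible twin-free one by repeating the operations
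$$\Gamma\mapsto\Gamma[\overline{K_s}],\qquad\Gamma\mapsto\Gamma[K_r].$$
These preserve vertex-transitivity and change the valency $k$ to $sk$ and $r(k+1)-1$, respectively. A lexicographic product is CIS if and only if both factors are [3, Proposition 2.1].

Within valency 11, the connected graphs obtained from $K_1$ are those in item 1. From $G_3$ we obtain $G_3[K_2]$ and $G_3[\overline{K_2}]$. The other starting graphs have valency at least 6 and give nothing further. ∎

## 6. Proof of Corollary D

**(1)** By Theorem C, there are finitely many such graphs for $k\le6$ and for $k=8,10$.

For each $d\ge2$ there are infinitely many connected $d$-regular arc-transitive graphs. For example, for $N\ge3$ take the vectors of $\mathbb Z_N^d$ with coordinate sum 0 or 1, and join each $x$ of sum 0 to $x+e_1,\dots,x+e_d$.

Subdivide each edge of such a graph once to obtain $H$. Give the new vertices alphabets of size 2 and the old vertices alphabets of size $q$. By Lemma 3, $Q(H,\mathbf q)$ is connected and CIS. It is vertex-transitive, of valency
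$$3q-1+2(d-1)(q-1).$$
Taking $q=2$ gives every odd valency at least 7. Taking $q=3$ gives every multiple of 4 that is at least 12. Applying $\Gamma\mapsto\Gamma[\overline{K_2}]$ to the odd valencies gives $14,18,22,\dots$.

**(2)** Let $H$ be the triangular prism with every edge subdivided once. Some of its edges lie on 6-cycles and some do not, so it is not edge-transitive. The graph $Q(H)$ has order 72 and valency 9. By Lemma 3, it and its complement are connected, well-covered, irreducible and CIS. By Theorem A, it is not vertex-transitive.

Conversely, a graph satisfying the hypotheses of the question is connected, regular, twin-free and admissible. Suppose its valency is at most 8. By Lemma 2 and Theorems A and B, it is $K_1$, $G_3$, $G_4$, $G_5$, $S_{2,2}$ or some $Q(C_n)$. All of these are vertex-transitive.

**(3)** Let $H$ be the Kneser graph of $r$-subsets of a $(3r-1)$-set, with $r\ge2$. It is connected, triangle-free and edge-transitive, and $\chi(H)=r+1$ by Lovász's theorem [7]. So $Q(H)$ is a vertex-transitive CIS graph of clique number 4.

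Suppose $Q(H)$ is covered by maximal stable sets $S_{f_1},\dots,S_{f_m}$. For every edge $xy$ of $H$, some $f_i$ gives $x$ and $y$ different letters. Thus $x\mapsto(f_1(x),\dots,f_m(x))$ properly colours $H$ with at most $2^m$ colours. Hence $\chi(Q(H))\ge\log_2(r+1)$. ∎
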